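\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\St}{St}
\newcommand{\diamd}{\overrightarrow{\mathrm{diam}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}

\title{On the optimal bound for the orbital diameter of primitive affine groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an irreducible linear group on $V=\F_p^d$ whose order is divisible by the prime $p$. We show that the nondiagonal orbital graphs of the primitive affine group $VG$ have directed diameter at most $3\binom d2$, and at most $\binom d2$ if $p\le d$ or if $d$ is sufficiently large. The value $\binom d2$ is attained for every prime $d$. This improves the bound $9d^3$ of S.\,V.~Skresanov.
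\end{abstract}

\section{Introduction}

The \emph{orbital graphs} of a permutation group on a finite set $\Omega$ are the digraphs whose arc sets are the orbits of the group on $\Omega\times\Omega$. By a theorem of Higman~\cite{Hig}, a transitive group is primitive exactly when all its nondiagonal orbital graphs are strongly connected, and one may then ask how large their directed diameters can be.

A primitive group is \emph{affine} if it has the form $VG$, where $V\simeq\F_p^d$ acts on itself by translations and $G\le \mathrm{GL}(V)$ is irreducible. Its nondiagonal orbital graphs are the Cayley digraphs of $V$ with respect to the nonzero orbits of $G$. We denote the largest of their directed diameters by $\diamd(V,G)$. Matrices act on the right.

Orbital diameters were studied, with applications to model theory, by Liebeck, Macpherson and Tent~\cite{LMT}; for affine groups see also~\cite{AS,Rek}. Mar\'oti and Skresanov~\cite{AS} bounded the undirected diameters by $2^{22d^3}$ when $G$ has a composition factor of Lie type in characteristic $p$. Skresanov~\cite{Sk} then proved that $\diamd(V,G)\le 9d^3$ whenever $p$ divides $|G|$, and suggested that the true order of growth may be quadratic. We know of no later improvement in the literature. Our main result gives a quadratic bound in all dimensions, and the optimal one in large dimensions.

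\begin{theorem}\label{main}
Let $G$ be an irreducible linear group on $V\simeq\F_p^d$, and suppose that the prime $p$ divides $|G|$. Then the following hold, where $d_0$ is an absolute constant.
\begin{enumerate}
\item[(i)] $\diamd(V,G)\le 3\binom d2$.
\item[(ii)] If $p\le d$, then $\diamd(V,G)\le\binom d2$.
\item[(iii)] If $d\ge d_0$, then $\diamd(V,G)\le\binom d2$, with equality only if $p=d$.
\end{enumerate}
\end{theorem}

Part (ii) comes from a result which needs no divisibility assumption. It roughly halves the general bound $d(p-1)$ of~\cite[Corollary~1]{Sk}.

\begin{theorem}\label{half}
Let $p$ be an odd prime and let $G\ne1$ be an irreducible linear group on $V\simeq\F_p^d$. Then
\[ \diamd(V,G)\le\frac{p-1}{2}\Bigl(d+\Bigl\lfloor\frac dp\Bigr\rfloor\Bigr)<\frac{dp}{2}. \]
If $d\le p$, then $\diamd(V,G)\le d(p-1)/2$.
\end{theorem}

These bounds leave little room. For odd $p$, the orbit $\{\pm e_1,\dots,\pm e_d\}$ of the monomial group $C_2\wr S_d$ gives a graph of diameter $d(p-1)/2$; compare~\cite[Proposition~7.1]{AS}. Hence $\binom d2$ is attained whenever $d=p$. Taking for $p$ the largest prime not exceeding $d$, we see that the maximum of $\diamd(V,G)$ under the hypotheses of Theorem~\ref{main} is $(\frac12+o(1))d^2$.

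We expect the bound $\binom d2$ to hold for every $d$, but for $p>d$ and $d<d_0$ we prove only (i). The constant $d_0$ given by the proof is very large and we have not computed it. The classification of finite simple groups is used only in (iii), and only for $p=d+1$.

From~\cite{Sk} we take the idea of following a vector under the powers of an element of order $p$, which leads to a system of power sums. Computations in the modular group algebra go back to Olson~\cite{Ols} and were applied to additive bases in~\cite{ALM}; here we combine them with divided powers. The quadratic form used below is the one which, in characteristic zero, measures the dual defect of a toric variety~\cite{Est,FI}. Lemma~\ref{powers} is a weak substitute in characteristic $p$ for the description of defective configurations given in~\cite{FI}. Other borrowed arguments are credited where they occur.

\section{Proof of the main result}

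We write $m\cdot\Delta$ for the set of sums of $m$ elements of a set $\Delta\subseteq V$. Thus $\diamd(V,G)\le m$ means that $m\cdot(\cO\cup\{0\})=V$ for each nonzero orbit $\cO$. Every such orbit spans $V$. Logarithms are natural, implied constants are absolute, and $\omega=\exp(2\pi i/p)$. Until the proof of Theorem~\ref{main}, the prime $p$ is odd. We often use that a polynomial of degree less than $p-1$ sums to zero over $\F_p$.

\subsection{The group algebra}

Let $F$ be a field of characteristic $p$. Write $[v]$ for the element of the group algebra $F[V]$ corresponding to $v\in V$, and let $I$ be the augmentation ideal. Fix a basis $v_1,\dots,v_d$ of $V$ and put $y_i=\sum_{j=1}^{p-1}(-1)^{j-1}([v_i]-1)^j/j$. Then $F[V]=F[y_1,\dots,y_d]/(y_1^p,\dots,y_d^p)$ and $[v_i]=\sum_{j<p}y_i^j/j!$. Setting $\ell_v=\sum c_iy_i$ for $v=\sum c_iv_i$, we obtain
\begin{equation}\label{exp}
[v]\equiv\sum_{j=0}^{p-1}\frac{\ell_v^{\,j}}{j!}\pmod{I^p}.
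\end{equation}

\begin{lemma}\label{socle}
Let $z_1,\dots,z_d$ be independent linear forms in $y_1,\dots,y_d$. If $\sigma\in F[V]$ is congruent modulo $I^{d(p-1)+1}$ to a nonzero multiple of $(z_1\cdots z_d)^{p-1}$, then the support of $\sigma$ is $V$.
\end{lemma}
\begin{proof}
We have $I^{d(p-1)+1}=0$ and $F[V]=F[z_1,\dots,z_d]/(z_1^p,\dots,z_d^p)$. So $\sigma$ is nonzero and is annihilated by $I$, that is, invariant under translations.
\end{proof}

Let $\Delta$ be any spanning subset of $V$ containing $0$. Choose a basis $b_1,\dots,b_s$ of the space of functions $b\colon\Delta\to\F_p$ satisfying $\sum_t b(t)=0$ and $\sum_t b(t)t=0$. Take indeterminates $\lambda_1,\dots,\lambda_s$ and put
\[ F=\F_p(\lambda_1,\dots,\lambda_s),\qquad a=\lambda_1b_1+\dots+\lambda_sb_s. \]
We equip $F^\Delta$ with the pointwise product and the form $\langle f,g\rangle=\sum_t f(t)g(t)$. The product of two subspaces means the span of the products of their elements. Let $\cA\le F^\Delta$ be spanned by the restrictions of the affine functions $V\to\F_p$. Then $\dim\cA=d+1$, and $\cB=\cA^\perp$ is spanned by $b_1,\dots,b_s$. An element of $\cA$ with values in $\F_p$ is itself the restriction of such an affine function.

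The symmetric form $\langle af,g\rangle$ on $\cA$ has radical
\[ K=\{f\in\cA\mid af\in\cB\}, \]
which contains the constants. We call $\delta=\dim K-1$ the \emph{defect} of $\Delta$.

\begin{lemma}\label{defect}
We have $\frac{(d+\delta)(p-1)}{2}\cdot\Delta=V$.
\end{lemma}
\begin{proof}
By~\eqref{exp}, the element $\bar\sigma=\sum_t a(t)[t]$ is congruent to $\frac12\sum_t a(t)\ell_t^2$ modulo $I^3$. This quadratic form has rank $\rho=d-\delta$, so it equals $\sum_{i=1}^\rho c_iz_i^2$ for some independent linear forms $z_i$ and nonzero $c_i\in F$.

Let $R$ be the localization of $\mathbb Z[\lambda_1,\dots,\lambda_s]$ at the prime ideal $(p)$, so that $R/pR=F$. Let $J$ be the augmentation ideal of $R[V]$. We claim that
\begin{equation}\label{pd}
z^n/n!\in J\qquad\text{for all } z\in J,\ n\ge1.
\end{equation}
For $z=[v]-1$, the equation $(1+z)^p=1$ gives $z^p\in pzR[V]$. Hence $z^n$ lies in $p^{\lfloor(n-1)/(p-1)\rfloor}J$, while the exponent of $p$ in $n!$ is at most $(n-1)/(p-1)$. These elements span $J$, so~\eqref{pd} follows from the multinomial theorem. In particular, for $z,z'\in J$ we have $(pz)^n/n!\in pJ$ if $n\ge1$, and $(zz')^n/n!\in pJ$ if $n\ge p$.

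Lift $\bar\sigma$ to an element $\sigma\in J$ supported on $\Delta$, and lift $c_i,z_i$ to $\tilde c_i\in R$, $\tilde z_i\in J$. Then
\[ \sigma=\sum_{i=1}^\rho\tilde c_i\tilde z_i^{\,2}+\sum_j\tau_j+pw, \]
where $w\in J$ and each $\tau_j$ is a product of three elements of $J$. For $m=\rho(p-1)/2$, the element $\sigma^m/m!\in R[V]$ is supported on $m\cdot\Delta$ and is the sum of the terms
\[ \frac{(pw)^n}{n!}\prod_i\frac{(\tilde c_i\tilde z_i^{\,2})^{m_i}}{m_i!}\prod_j\frac{\tau_j^{n_j}}{n_j!},\qquad n+\sum m_i+\sum n_j=m. \]
Reduce modulo $p$. A term vanishes unless $n=0$ and all $m_i,n_j$ are less than $p$, in which case the factorials are units. Such a term lies in $I^{2m+1}$ if some $n_j$ is positive. Since $z_i^p=0$, the only remaining nonzero term has $m_i=(p-1)/2$ for all $i$. Thus the reduction of $\sigma^m/m!$ is congruent modulo $I^{2m+1}$ to a nonzero multiple of $(z_1\cdots z_\rho)^{p-1}$.

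Choose $t_1,\dots,t_\delta\in\Delta$ such that $z_1,\dots,z_\rho,\ell_{t_1},\dots,\ell_{t_\delta}$ are independent, and multiply by $\prod_j([t_j]-1)^{p-1}$. The product is supported on $(m+\delta(p-1))\cdot\Delta$, and Lemma~\ref{socle} applies to it.
\end{proof}

\begin{lemma}\label{powers}
We have $K\subseteq K^2\subseteq\dots\subseteq K^p\subseteq\cA$.
\end{lemma}
\begin{proof}
The powers increase because $1\in K$. For $b=\sum\beta_ib_i\in\cB$, let the derivation $\partial_b=\sum\beta_i\,\partial/\partial\lambda_i$ of $F$ act on the values of functions. It preserves $\cA$ and $\cB$, and $\partial_ba=b$.

Let $f,g\in K$. Differentiating the equation $\langle a,fg\rangle=0$ gives
\[ \langle b,fg\rangle=-\langle af,\partial_bg\rangle-\langle ag,\partial_bf\rangle=0 \]
for every $b\in\cB$. Hence $fg\in\cA$. Now put $D=\partial_{af}$. Then $a(fg+Dg)=D(ag)\in\cB$ and $fg+Dg\in\cA$, so $Dg\in-fg+K$.

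Suppose that $K^n\subseteq\cA$, where $1\le n<p$. For $g_1,\dots,g_n\in K$, the Leibniz rule gives
\[ D(g_1\cdots g_n)\in-nfg_1\cdots g_n+K^n. \]
The left-hand side lies in $\cA$, so $fg_1\cdots g_n\in\cA$. Thus $K^{n+1}\subseteq\cA$.
\end{proof}

For a subspace $X\le F^\Delta$, let $\St(X)=\{h\in F^\Delta\mid hX\subseteq X\}$. This is a unital subalgebra, so it is spanned by the characteristic functions of the classes of a partition of $\Delta$. The following analogue of Kneser's theorem holds over any field.

\begin{lemma}[{\cite[Theorem~3.3]{MZ}}]\label{kneser}
For nonzero subspaces $X,Y\le F^\Delta$ we have $\dim XY\ge\dim X+\dim Y-\dim\St(XY)$.
\end{lemma}

\noindent\textit{Proof of Theorem~\ref{half}.}
Let $\Delta=\cO\cup\{0\}$ for a nonzero orbit $\cO$. The sum of the elements of $\cO$ is fixed by $G$, hence zero, so $|\Delta|\ge d+2$. As $\cA$ separates the points of $\Delta$ and $\cA\ne F^\Delta$, it is not a subalgebra.

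Put $S=\St(K^p)$. Since $1\in K^p$, Lemma~\ref{powers} gives $S\subseteq\cA$. An element of $G$, permuting $\Delta$, acts on $a$ in the same way as some automorphism $\tau$ of $F$ given by an $\F_p$-linear change of the $\lambda_i$. It therefore sends $K$ to $\tau(K)$ and $S$ to $\tau(S)$. But $S$ is spanned by characteristic functions, so $\tau(S)=S$. Thus the $\F_p$-valued elements of $S$ form a proper $G$-submodule of the affine functions, containing the constants. As $V^*$ is irreducible, $\dim S=1$.

For $n\le p$ we have $\St(K^n)\subseteq S$. Repeated use of Lemma~\ref{kneser} now yields
\[ d+1\ge\dim K^p\ge p\delta+1. \]
So $\delta\le\lfloor d/p\rfloor$, and Lemma~\ref{defect} gives the first assertion.

For the second it remains to exclude the case $d=p$, $\delta=1$. Here $K$ is spanned by $1$ and some $f$, and $\cA=K^p$ has basis $1,f,\dots,f^p$. In particular $f$ is injective. Choose $\Delta_0\subseteq\Delta$ of size $p+2$. By Vandermonde's determinant, the elements of $\cB$ supported on $\Delta_0$ form a line $Fb$, and $b$ vanishes nowhere on $\Delta_0$. If $g\in\cA$ and $bg\in\cB$, then $bg\in Fb$, so $g$ is constant on $\Delta_0$ and hence on $\Delta$. Thus the form $\langle bg,g'\rangle$ on $\cA$ has rank $d$. The generic form $\langle ag,g'\rangle$ has at least the same rank, which contradicts $\delta=1$.\qed

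\subsection{Curves inside an orbit}

In this subsection $G$ is irreducible, $p$ divides $|G|$ and $p>d$. Choose $A\in G$ of order $p$ whose minimal polynomial has the least possible degree, say $k+1$. Then $1\le k\le d-1\le p-2$. Let $\cO$ be a nonzero orbit and let $\Delta=\cO\cup\{0\}$. As in~\cite{Sk}, put $N=A-\Id$ and pick $v\in\cO$ with $vN^k\ne0$. For $x\in\F_p$ the vector
\begin{equation}\label{curve}
\gamma(x)=vA^x=\sum_{i=0}^k\binom xi vN^i=v+xw_1+\dots+x^kw_k
\end{equation}
lies in $\cO$, and $v,w_1,\dots,w_k$ are linearly independent.

\begin{lemma}\label{quotient}
If $W\le V$ has codimension $n$, then $m\cdot\Delta+W=V$ for some $m\le 3kn/2$.
\end{lemma}
\begin{proof}
Put $e=\lfloor(p-1)/k\rfloor$, and use bars for images in $V/W$.

Suppose that $e\ge2$, and work in $\F_p[V/W]$. For $g\in G$ and $1\le j\le e$, formula~\eqref{exp} gives
\[ \sum_{x\in\F_p}x^{p-1-jk}\bigl[\,\overline{\gamma(x)g}\,\bigr]\equiv-\frac{1}{j!}\,\ell_{\overline{w_kg}}^{\;j}\pmod{I^{j+1}}, \]
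since every other term involves a power of $x$ below $p-1$. A suitable product of $\lceil(p-1)/e\rceil$ such elements is congruent modulo $I^p$ to a nonzero multiple of $\ell_{\overline{w_kg}}^{\;p-1}$. By irreducibility, some $n$ of the vectors $\overline{w_kg}$ form a basis of $V/W$. Multiplying the corresponding products and applying Lemma~\ref{socle}, we may take $m=n\lceil(p-1)/e\rceil$. Finally, $\lceil(p-1)/e\rceil\le k+\lceil(k-1)/2\rceil\le3k/2$.

Suppose that $e=1$, so $(p-1)/2<k$. By Lemma~\ref{defect} it suffices to show that $\bar\Delta$ has defect $0$. Otherwise Lemma~\ref{powers}, applied to $\bar\Delta$, gives a nonconstant $f$ with $1,f,\dots,f^p\in\cA$. Since $\dim\cA=n+1\le p$, the function $f$ takes at most $p$ values, and the characteristic functions of its level sets lie in $\cA$. So some nonconstant affine function $\varphi$ on $V$ maps $\Delta$ into $\{0,1\}$.

Choose $g\in G$ such that $\varphi(\gamma(x)g)$ has degree exactly $k$ in $x$. As $1\le k\le p-2$, this polynomial is nonconstant on $\F_p$ and its values sum to $0$. That is impossible for a function with values in $\{0,1\}$.
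\end{proof}

The next two lemmas deal with values of $k$ close to $p$. Put $\varepsilon=10^{-4}$, and let $\{y\}\in\{0,\dots,p-1\}$ denote the representative of $y\in\F_p$. The first proof uses moments, in the spirit of the bounds for the covering radius of a code in terms of its dual distance~\cite{Tie}.

\begin{lemma}\label{near}
If $(1-\varepsilon)p<k\le p-3$, then $m\cdot\Delta=V$ for some $m<\binom d2$.
\end{lemma}
\begin{proof}
Put $j=p-2-k$, so $1\le j<\varepsilon p$. The vectors $\gamma(x)$ span a subspace $U$ of dimension $k+1$. Let $u=\sum_x u_x\gamma(x)\in U$. For a polynomial $h$ of degree at most $j$ we have $\sum_x h(x)\gamma(x)=0$, so we are free to replace $u_x$ by $u_x+h(x)$.

Let $\Psi(h)=\sum_x\omega^{u_x+h(x)}$. By orthogonality and Newton's identities, the mean of $|\Psi(h)|^{2j}$ over all $h$ is the number of pairs of $j$-tuples in $\F_p^j$ which are permutations of each other. This number is at least $j!\,(p-j)^j\ge(jp/4)^j$. After changing the $u_x$, we may therefore assume that $|\Psi(0)|\ge\frac12\sqrt{jp}$.

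For each $t\in\F_p$, the vector $u$ is a sum of $S(t)=\sum_x\{u_x+t\}$ elements of $\cO$. The mean of $S$ is $\binom p2$, and $\sum_y\{y\}\omega^{-y}=p/(\omega^{-1}-1)$. Hence
\[ \binom p2-\min S\ \ge\ \Bigl|\frac1p\sum_t\bigl(S(t)-\min S\bigr)\omega^{-t}\Bigr|=\frac{|\Psi(0)|}{|\omega-1|}\ge\frac{p\sqrt{jp}}{4\pi}>3jp. \]
The codimension of $U$ is at most $j$, so at most $j(p-1)$ further summands suffice to reach any vector of $V$. In total we use fewer than
\[ \binom p2-2jp\le\binom{p-j-1}{2}=\binom{k+1}{2}\le\binom d2 \]
summands.
\end{proof}

When $k=p-2$ we need the following part of a theorem of Blau and Zhang~\cite{BZ}, in the form given in~\cite[Theorem~2.1]{GHT}. \emph{Let $p>29$, and let $H$ be a finite absolutely irreducible linear group of degree $p-1$ in characteristic $p$, generated by $p$-elements. Then either $H$ has a nontrivial soluble normal subgroup, or $H$ is a direct product of simple groups of Lie type in characteristic $p$, or $H=\mathrm{SU}_r(q)$ with $p=(q^r+1)/(q+1)$.}

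\begin{lemma}\label{last}
If $k=p-2$ and $p$ is sufficiently large, then $m\cdot\Delta=V$ for some $m<\binom d2$.
\end{lemma}
\begin{proof}
Here $d=p-1$ and $A$ is a single Jordan block. We first show that
\begin{equation}\label{minus}
-\cO\subseteq n\cdot\Delta\quad\text{for some } n\le\sqrt p+1.
\end{equation}
Let $H$ be the subgroup generated by the $p$-elements of $G$. Over $\overline{\F}_p$ its action is completely reducible by Clifford's theorem and indecomposable because of $A$. Thus $H$ is absolutely irreducible.

Suppose that $H$ has a nontrivial abelian normal subgroup $Z$. It has fewer than $p$ weight spaces, and $H$ permutes them transitively. Each $p$-element fixes all of them, so $Z$ consists of scalars. Then $-1$ is a sum of $|Z|-1$ elements of $Z$. By the Cauchy--Davenport theorem, it is also a sum of at most $(p-1)/|Z|$ elements of $Z$. This gives~\eqref{minus}, so we may assume that $H$ has no nontrivial soluble normal subgroup.

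A Sylow $p$-subgroup of $H$ has order $p$. Otherwise some $p$-element $B\notin\langle A\rangle$ of $H$ commutes with $A$ and is thus a polynomial in $N$. Then a suitable $BA^c\ne\Id$ lies in $\Id+N^2\F_p[N]$, contrary to the minimality of $k$. So if $H$ is a product of groups of Lie type in characteristic $p$, then $H=\mathrm{PSL}_2(p)$. This is impossible, since the irreducible modules of that group in characteristic $p$ have odd dimension.

Hence $H=\mathrm{SU}_r(q)$ and $p=(q^r+1)/(q+1)$. Here $r\ge3$ is odd, $q\le\sqrt p+1$, and $\gcd(r,q+1)=1$ because the centre is trivial. Apart from finitely many groups, a nontrivial irreducible cross-characteristic Brauer character of $\mathrm{SU}_r(q)$ of degree at most $(q^r-q)/(q+1)$ is a constituent of one of the $q+1$ Weil characters~\cite{HM,GMST}. Of these, $q$ have degree $p$ and defect zero, so they remain irreducible modulo $p$. Therefore $V$ affords the reduction of the remaining one, which has degree $p-1$ and is given by~\cite{TZ}
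\[ \zeta(g)=-\frac1{q+1}\sum_{\mu^{q+1}=1}(-q)^{\dim\ker(g-\mu)}, \]
the kernel being taken on the natural module $\F_{q^2}^r$.

Let $Z$ be the group of matrices $\mathrm{diag}(\xi,\dots,\xi,\xi^{1-r})$ with $\xi^{q+1}=1$. At each of its $q$ nonidentity elements, $\zeta$ takes the value $-(q^{r-1}-1)/(q+1)$. Hence $\sum_{z\in Z}\zeta(z)=0$, and the $p'$-group $Z$ fixes no nonzero vector of $V$. So $\sum_{z\in Z}uz=0$ for all $u\in\cO$, and~\eqref{minus} holds with $n=q$.

Now any $u\in V$ can be written as $\sum_x u_x\gamma(x)$, and $\sum_x\gamma(x)=0$. By~\eqref{minus}, the vector $y\gamma(x)$ is a sum of $\min(\{y\},n(p-\{y\}))$ elements of $\Delta$. Replace $u_x$ by $u_x+t$ and average over $t\in\F_p$. For some $t$, the number of summands is at most
\[ \sum_{y=0}^{p-1}\min(y,n(p-y))\le\int_0^p\min(y,n(p-y))\,dy=\frac{p^2}{2}-\frac{p^2}{2(n+1)}, \]
where the inequality holds by concavity. For large $p$ this is less than $\binom{p-1}2$.
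\end{proof}

\subsection{Systems of power sums}

For $1\le k\le p-2$, let $M(k,p)$ be the least $m$ such that the system
\[ x_1^i+\dots+x_m^i=\beta_i\qquad(i=1,\dots,k) \]
has a solution in $\F_p$ for all $\beta_1,\dots,\beta_k\in\F_p$. Karatsuba's result quoted in~\cite[Lemma~2]{Sk} gives $M(k,p)\le4k\log k+1$ for $p\ge9k^2$. For smaller primes we need two other estimates.

The first rests on the reverse Minkowski theorem~\cite[Theorem~1.2]{RS}. \emph{If all sublattices of a lattice $\Gamma$ of rank $n$ have determinant at least $1$, then $\sum_{y\in\Gamma}\exp(-\pi t^2|y|^2)\le3/2$ for $t=10(\log n+2)$.} The Gaussian argument by which we apply it is due to Banaszczyk~\cite{Ban}.

\begin{lemma}\label{lattice}
We have $M(k,p)=O(p^{1+k/p}\log^{3/2}p)$.
\end{lemma}
\begin{proof}
Let $E$ be the space of real vectors $(c_x)_{x\in\F_p}$ with sum zero, and let $\Lambda_0$ be the lattice of integer vectors in $E$. Its determinant is $\sqrt p$. The homomorphism
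\[ \varphi\colon\Lambda_0\to\F_p^k,\qquad c\mapsto\Bigl(\sum_xc_xx^i\Bigr)_{i=1}^k \]
is onto, so its kernel $\Lambda$ (a Craig lattice) has determinant $p^{k+1/2}$.

The shift $x\mapsto x+1$ preserves $\Lambda$ and its dual $\Lambda^*\subset E$, and acts irreducibly on $\mathbb Q\Lambda^*$. The canonical filtration of a lattice is unique, and its factors are scalar multiples of stable lattices, that is, of lattices of determinant $1$ with no sublattice of smaller determinant~\cite[Proposition~2.5]{RS}. The filtration of $\Lambda^*$ is invariant under the shift, hence trivial. So $p^{(k+1/2)/(p-1)}\Lambda^*$ is stable, and
\[ \sum_{y\in\Lambda^*}\exp(-\pi s^2|y|^2)\le\tfrac32\quad\text{for some } s=O(p^{k/p}\log p). \]
For $u\in E$ put $\theta(u)=\sum_{c\in u+\Lambda}\exp(-\pi|c|^2/s^2)$. By Poisson summation, $\theta(u)\det(\Lambda)/s^{p-1}$ lies between $1/2$ and $3/2$. Hence $\theta(u')\le3\theta(u)$ for all $u,u'\in E$.

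Given $\beta\in\F_p^k$, choose $u\in\Lambda_0$ with $\varphi(u)=\beta$, and put $L=\lceil s\sqrt{\log3p}\,\rceil$. Fix $x$, and let $w$ be $L$ times the orthogonal projection to $E$ of the $x$th coordinate vector. If $c\in E$ and $c_x\le-L$, then $|c+w|^2\le|c|^2-L^2$. So the vectors with $c_x\le-L$ contribute to $\theta(u)$ at most
\[ \exp(-\pi L^2/s^2)\,\theta(u+w)<\theta(u)/p. \]
Thus some $c\in u+\Lambda$ has $c_x>-L$ for all $x$. Taking each $x\in\F_p$ with multiplicity $c_x+L$ solves the system with $pL$ variables, because $\sum_xx^i=0$ for $1\le i\le k$.
\end{proof}

The second estimate rests on a bound of Voloch~\cite{Vol}, combined with Weil's bound for small degrees; see also~\cite{ShV}. \emph{An absolutely irreducible polynomial in $\F_p[X,Y]$ of degree $n<p$ has $O(n^{4/3}p^{2/3}+p)$ zeros in $\F_p^2$.} The count of reducible fibres in the proof is a simple inequality of Stein's type~\cite{Ste}.

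\begin{lemma}\label{window}
If $k$ is sufficiently large and $k^{1.1}\le p\le9k^2$, then $M(k,p)=O(k^{7/3}p^{-1/3}\log p)$.
\end{lemma}
\begin{proof}
Let $f\in\F_p[X]$ have degree $n$, where $1\le n\le k$. For $c\in\F_p$, let $n_c$ be the number of irreducible factors of $f(X)-f(Y)-c$ over $\overline{\F}_p$. A factor of degree $j$ which is not proportional to a polynomial over $\F_p$ shares its zeros in $\F_p^2$ with a conjugate factor. It therefore has at most $j^2\le j^{4/3}p^{2/3}$ of them. So the equation $f(x)-f(y)=c$ has $O(k^{4/3}p^{2/3}+n_cp)$ solutions.

If $n_c\ge2$, write $f(X)-f(Y)-c=P_cQ_c$, where $P_c$ is a product of $\lfloor n_c/2\rfloor$ factors of smallest degree. Then $\deg P_c\deg Q_c\ge\lfloor n_c/2\rfloor n/2$. As $X^n-Y^n$ is squarefree, the two curves do not meet at infinity. By B\'ezout's theorem the ideal $(P_c,Q_c)$ has codimension $\deg P_c\deg Q_c$ in $\overline{\F}_p[X,Y]$. These ideals are pairwise comaximal, and all of them contain the ideal $(f'(X),f'(Y))$, whose codimension is $(n-1)^2$. Hence $\sum_c\lfloor n_c/2\rfloor\le2k$, and $\sum_{c\in C}n_c\le|C|+4k$ for every $C\subseteq\F_p$.

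Take for $C$ the set of residues of integers of absolute value less than $p/L$, where $L$ is a positive integer. Since $p=O(k^{4/3}p^{2/3})$, the proportion of pairs $(x,y)$ with $f(x)-f(y)\in C$ is
\[ O\bigl(k^{4/3}p^{-1/3}/L+k/p\bigr). \]
We can thus fix $L=O(k^{4/3}p^{-1/3})$ so that this proportion is at most $1/2$ for all $f$.

Choose $x,y\in\F_p$ and $j\in\{0,\dots,L-1\}$ uniformly and independently, and consider the random vector
\[ \xi=j(x,x^2,\dots,x^k)+(L-1-j)(y,y^2,\dots,y^k). \]
For $c\notin C$ we have $|L^{-1}\sum_{j<L}\omega^{jc}|\le1/2$. So every nontrivial Fourier coefficient of the distribution of $\xi$ has absolute value at most $3/4$. For $r=\lceil4k\log p\rceil$ we have $p^k(3/4)^r<1$. By Fourier inversion, a sum of $r$ independent copies of $\xi$ takes each value in $\F_p^k$ with positive probability. Hence $M(k,p)\le rL$.
\end{proof}

\begin{corollary}\label{small}
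As $k\to\infty$, we have $M(k,p)=o(k^2)$ uniformly over the primes $p$ with $k\le(1-\varepsilon)p$.
\end{corollary}
\begin{proof}
Lemma~\ref{lattice} gives $O(k^{2-\varepsilon}\log^{3/2}k)$ for $p\le10k$, and $O(k^{1.21}\log^{3/2}k)$ for $10k<p\le k^{1.1}$. Lemma~\ref{window} gives $O(k^{2-1/30}\log k)$ for $k^{1.1}\le p\le9k^2$. Karatsuba's bound covers the remaining primes.
\end{proof}

It remains to put the pieces together.
\smallskip

\noindent\textit{Proof of Theorem~\ref{main}.}
As $p$ divides $|G|$, we have $d\ge2$.

Suppose first that $p\le d$. If $p=2$, then $\diamd(V,G)\le d$ because every nonzero orbit contains a basis. This is at most $\binom d2$ for $d\ge3$, and less than $\binom d2$ for $d\ge4$. For $p=d=2$ we have $G=\mathrm{GL}_2(2)$ and the diameter is $1$. If $p$ is odd, Theorem~\ref{half} gives $\diamd(V,G)<dp/2\le\binom d2$ for $p<d$, and $\diamd(V,G)\le\binom d2$ for $p=d$. This proves (ii), and also (i) and (iii) for $p\le d$.

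Now let $p>d$, fix a nonzero orbit $\cO$, and define $\Delta$, $k$ and $\gamma$ as in~\eqref{curve}. Lemma~\ref{quotient} with $W=0$ shows that $3kd/2\le3\binom d2$ summands suffice, which proves (i).

For (iii), let $d$ be large. If $k\le d/4$, the same lemma gives the bound $3d^2/8<\binom d2$. If $k>(1-\varepsilon)p$, we apply Lemma~\ref{near} or Lemma~\ref{last}.

In the remaining case $d/4<k\le(1-\varepsilon)p$. By~\eqref{curve}, the set $M(k,p)\cdot\Delta$ contains a coset of the $k$-dimensional subspace $W=\langle w_1,\dots,w_k\rangle$. Applying Lemma~\ref{quotient} to $W$ and using Corollary~\ref{small}, we obtain $m\cdot\Delta=V$ for some
\[ m\le M(k,p)+\tfrac32k(d-k)\le\bigl(\tfrac38+o(1)\bigr)d^2<\binom d2. \]
Thus $\diamd(V,G)<\binom d2$ whenever $p>d\ge d_0$.\qed

\end{document}
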